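\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\res}{{\restriction}}

\title[A short construction of a simple Efimov space]{A short construction of a simple Efimov space with sequentially compact space of nonatomic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming $\diamondsuit$, Banakh and Gabriyelyan constructed a simple Efimov space $K$ on which the nonatomic probability measures form a dense, first-countable and sequentially compact subspace of $P(K)$. We give a short self-contained proof of their theorem, with all its conclusions. Our recursion has only one kind of task, and splits at most one point in two for each sequence of measures predicted by $\diamondsuit$. The absence of convergent sequences and of copies of $\beta\w$ is then automatic.
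\end{abstract}

\maketitle

\section{Introduction}

Given a compact Hausdorff space $K$, let $C(K)$ be the Banach space of continuous real functions on $K$, and let $P(K)\subseteq C(K)^*$ be the compact space of regular Borel probability measures on $K$ with the weak$^*$ topology. A point $x$ is an {\em atom} of a measure $\mu$ if $\mu(\{x\})>0$. A measure is {\em atomic} if it is concentrated on its atoms, and {\em nonatomic} if it has none. These two kinds of measures form subspaces $P_a(K)$ and $P_{na}(K)$ of $P(K)$. We put
\[
\|\mu\|_\infty=\sup_{x\in K}\mu(\{x\})
\]
and, as in \cite{BG}, say that a sequence $(\mu_n)$ is {\em $c_0$-vanishing} if $\|\mu_n\|_\infty\to0$.

An {\em Efimov space} is an infinite compact space with no nontrivial convergent sequence and no subspace homeomorphic to $\beta\w$; see \cite{Hart} for a survey. Using Jensen's principle $\diamondsuit$, Fedorchuk \cite{Fed} built an Efimov space that is {\em simple}, which roughly means that it arises by splitting one point at a time. Dow and Pichardo-Mendoza \cite{DM} obtained a simple Efimov space from CH. Measures on such spaces were studied by D\v zamonja and Plebanek \cite{DP} and by Sobota and Zdomskyy \cite{SZ}.

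Even for an Efimov space $K$, the space $P(K)$ can be rich in convergent sequences. One way to express this comes from \cite{DAS}: a space is {\em selectively sequentially pseudocompact} if from any nonempty open sets $U_n$, $n\in\w$, one can pick points $x_n\in U_n$ so that some subsequence of $(x_n)$ converges. The notion is related to Banach space theory. A bounded subset $B$ of a Banach space $E$ is {\em limited} if all weak$^*$ null sequences in $E^*$ tend to zero uniformly on $B$, and $E$ has the {\em Gelfand--Phillips property} if its limited sets are totally bounded. The space $C(K)$ has this property whenever $K$ or $P(K)$ is selectively sequentially pseudocompact, see \cite{DE} and \cite{BG-GP}, respectively.

Our aim is a short proof of the following theorem of Banakh and Gabriyelyan \cite[Theorem~1.1]{BG}, which gives a consistent answer to \cite[Problem~2.7]{BG-GP}.

\begin{theorem}\label{t:main}
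Assume $\diamondsuit$. Then there is a simple crowded Efimov space $K$ with the following properties:
\begin{enumerate}
\item[{\rm(i)}] each $c_0$-vanishing sequence in $P(K)$ has a convergent subsequence whose limit is nonatomic;
\item[{\rm(ii)}] if a sequence $(\mu_n)_{n\in\w}$ in $P(K)$ converges to $\mu\in P_a(K)$, then $\|\mu_n-\mu\|\to0$; in particular, the weak$^*$ and norm topologies of $P_a(K)$ have the same convergent sequences;
\item[{\rm(iii)}] $P_{na}(K)$ is a dense subspace of $P(K)$ which is first-countable, \v Cech-complete and sequentially compact, but not metrizable;
\item[{\rm(iv)}] $P(K)$ is selectively sequentially pseudocompact and fails to be sequentially compact;
\item[{\rm(v)}] $C(K)$ has the Gelfand--Phillips property.
\end{enumerate}
\end{theorem}

We keep the framework of \cite{BG}: an inverse spectrum of Fedorchuk's type, in which $\diamondsuit$ predicts sequences of measures and the atoms of their limits get split. In \cite{BG}, one prediction is used to destroy all atoms of the limit. This takes an infinite binary tree of nearly equal partitions at each atom, and an interleaving of these trees into a block of $\w$ simple extensions. A second kind of step destroys convergent sequences of points. Two observations let us omit these parts of the construction.

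First, it is enough to split {\em one} atom into {\em two} parts of positive mass, in any proportion. We take all subsequences along a single almost decreasing family $(I_\alpha)$ of subsets of $\w$, as in the classical construction of a $P$-point under CH. A sequence in $P(K)$ then has one measure $\mu$ as an accumulation point along every $I_\alpha$. The atoms of the projections of a fixed measure stop splitting at some countable stage. If the sequence is $c_0$-vanishing, then at a sufficiently late correct prediction the projection of $\mu$ has no atoms at all, since otherwise we would have split one.

Second, property (i) alone implies (ii), and it excludes both nontrivial convergent sequences and copies of $\beta\w$. So the recursion has to deal only with (i), and Koppelberg's theorem \cite{Kop}, used in \cite{BG} to exclude $\beta\w$, is not needed.

Sections~\ref{s:pre}--\ref{s:diamond} contain the lemmas, and the space is built in Section~\ref{s:main}. Only textbook facts are used without proof.

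\section{Preliminaries}\label{s:pre}

Compact spaces are Hausdorff, and {\em crowded} means having no isolated points. The notation $I\subseteq^*J$ means that $I\setminus J$ is finite. A point is an {\em accumulation point} of a sequence $(x_n)_{n\in I}$ if each of its neighborhoods contains $x_n$ for infinitely many $n\in I$. In a compact space, a sequence with only one accumulation point converges.

We write $\|\cdot\|$ for the variation norm, $\mu(f)$ for $\int f\,d\mu$, and $Pp(\mu)$ for the image of $\mu$ under a continuous map $p$. If $Pp(\mu)$ is nonatomic, then so is $\mu$. For ordinals $\alpha\le\beta$ and $\mu\in P(2^\beta)$, the image of $\mu$ under the projection $2^\beta\to2^\alpha$, $x\mapsto x\res\alpha$, is denoted by $\mu\res\alpha$. If $X\subseteq2^\alpha$ is closed, we regard $P(X)$ as a closed subspace of $P(2^\alpha)$. For a zero-dimensional compact space $X$, a measure in $P(X)$ is determined by its values on clopen sets, and $P(X)$ has the topology of pointwise convergence on these sets.

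\begin{lemma}\label{l:partition}
Let $X$ be a zero-dimensional compact space, $\mu\in P(X)$ and $c>0$. Then $\|\mu\|_\infty<c$ if and only if $X$ has a finite partition into clopen sets of measure less than $c$.
\end{lemma}

\begin{proof}
If $\|\mu\|_\infty<c$, then by regularity the clopen sets of measure less than $c$ cover $X$. Take a finite subcover and make it disjoint. The converse is clear.
\end{proof}

The next lemma says that atoms eventually stop splitting. Its part (a) corresponds to Lemmas~3.8 and 3.9 of \cite{BG}.

\begin{lemma}\label{l:stable}
Let $\mu\in P(2^{\w_1})$. For all sufficiently large $\alpha<\w_1$,
\begin{enumerate}
\item[{\rm(a)}] $\|\mu\res\alpha\|_\infty=\|\mu\|_\infty$;
\item[{\rm(b)}] no fiber of the projection $2^{\w_1}\to2^\alpha$ contains two disjoint Borel sets of positive $\mu$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity and compactness, for every $k\in\w$ there is a finite clopen cover $\U_k$ of $2^{\w_1}$ such that each $U\in\U_k$ has a point $u$ with $\mu(U\setminus\{u\})<2^{-k}$. Let $\alpha$ be so large that the countably many members of these covers depend only on coordinates below $\alpha$. A fiber $F$ of the projection onto $2^\alpha$ lies in a member of each $\U_k$, so $\mu(F)\le\sup_{x\in F}\mu(\{x\})+2^{-k}$ for all $k$. Thus
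\[
\mu(F)=\sup_{x\in F}\mu(\{x\}),
\]
which gives (a). If $F$ contained two disjoint sets of measure at least $c>0$, then we would have $\mu(\{x\})\le\mu(F)-c$ for all $x\in F$. This gives (b).
\end{proof}

A continuous surjection is {\em simple} if one of its fibers is a nowhere dense set of at most two points and all other fibers are singletons. A compact space $K$ is {\em simple} if it is the limit of a continuous inverse spectrum $(X_\alpha)_{\alpha<\w_1}$ of zero-dimensional metrizable compacta in which all maps $X_{\alpha+1}\to X_\alpha$ are simple. Let $\pi_\alpha:K\to X_\alpha$ denote the limit projections. The following fact is a form of the uniform regularity of nonatomic measures on simple spaces, due to D\v zamonja and Plebanek \cite[Lemma~4.1]{DP}.

\begin{lemma}\label{l:unique}
Let $K$ be simple and $\lambda,\mu\in P(K)$. If for some $\alpha<\w_1$ the measures $P\pi_\alpha(\lambda)$ and $P\pi_\alpha(\mu)$ are equal and nonatomic, then $\lambda=\mu$.
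\end{lemma}

\begin{proof}
Put $X_{\w_1}=K$. For $\beta\in[\alpha,\w_1]$, the images $\lambda_\beta,\mu_\beta$ of $\lambda,\mu$ on $X_\beta$ are nonatomic. We show by induction that they are equal. Suppose $\lambda_\beta=\mu_\beta$, let $p:X_{\beta+1}\to X_\beta$ be the bonding map, and let $W\subseteq X_{\beta+1}$ be clopen. The set $p^{-1}[p[W]]\setminus W$ has at most one point, so
\[
\lambda_{\beta+1}(W)=\lambda_\beta(p[W])=\mu_\beta(p[W])=\mu_{\beta+1}(W).
\]
At a limit stage, equality holds because every clopen set is the preimage of a clopen set from an earlier stage.
\end{proof}

\section{Measures on diffusive compact spaces}\label{s:diffusive}

For brevity, call a compact space $X$ {\em diffusive} if it has property (i) of Theorem~\ref{t:main}: each $c_0$-vanishing sequence in $P(X)$ has a convergent subsequence with a nonatomic limit. This section draws the consequences of that property, in ZFC.

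\begin{lemma}\label{l:norm}
Let $X$ be a diffusive compact space. If a sequence $(\mu_n)_{n\in\w}$ in $P(X)$ converges to $\mu\in P_a(X)$, then $\|\mu_n-\mu\|\to0$.
\end{lemma}

\begin{proof}
Let $\mu_n-\mu=\rho_n-\sigma_n$ be the Jordan decomposition. Then $0\le\sigma_n\le\mu$ and $\rho_n(X)=\sigma_n(X)=\frac12\|\mu_n-\mu\|$. If the conclusion fails, we may pass to a subsequence and assume that $\inf_n\rho_n(X)>0$. As $\mu$ is atomic, the measures between $0$ and $\mu$ form an order interval of $\ell_1(X)$, which is norm compact. So we may also assume that $(\sigma_n)$ converges in norm to an atomic measure $\sigma\ne0$. Then $\rho_n=\mu_n-\mu+\sigma_n\to\sigma$ weak$^*$, and the probability measures $\lambda_n=\rho_n/\rho_n(X)$ converge to the atomic measure $\lambda=\sigma/\sigma(X)$.

For each $x\in X$ the function $\nu\mapsto\nu(\{x\})$ is upper semicontinuous on $P(X)$, whence
\[
\rho_n(\{x\})=\max\{\mu_n(\{x\})-\mu(\{x\}),0\}\to0.
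\]
Thus the functions $x\mapsto\lambda_n(\{x\})$ form a bounded pointwise null sequence in the Banach space $c_0(X)$ over the set $X$. Such a sequence is weakly null. By Mazur's theorem, for every $k$ there is a convex combination $\nu_k$ of the measures $\lambda_n$, $n\ge k$, with $\|\nu_k\|_\infty<2^{-k}$. The sequence $(\nu_k)$ is $c_0$-vanishing and converges to the atomic measure $\lambda$. This is impossible in a diffusive space.
\end{proof}

\begin{lemma}\label{l:Efimov}
Every infinite diffusive compact space $X$ is Efimov.
\end{lemma}

\begin{proof}
If $x_n\to x$ in $X$, then Lemma~\ref{l:norm} gives $\|\delta_{x_n}-\delta_x\|\to0$ for the Dirac measures, so $x_n=x$ for all large $n$.

Suppose that $\beta\w\subseteq X$. Choose pairwise disjoint sets $F_n\subseteq\w$ with $|F_n|=n+1$, and let $\mu_n$ be the uniform probability measure on $F_n$. Since $X$ is diffusive, some subsequence $(\mu_{n_k})$ converges. The sets $A=\bigcup_kF_{n_{2k}}$ and $\w\setminus A$ have disjoint closures in $X$, so some $f\in C(X)$ equals $1$ on $A$ and $0$ on $\w\setminus A$. Then $\mu_{n_k}(f)$ alternates between $1$ and $0$, a contradiction.
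\end{proof}

\begin{lemma}\label{l:Pna}
Let $X$ be a nonempty crowded zero-dimensional diffusive compact space. Then $P_{na}(X)$ is a dense $G_\delta$-subset of $P(X)$, and it is sequentially compact and non-metrizable.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:partition}, the sets $\{\mu\in P(X):\|\mu\|_\infty<2^{-k}\}$ are open, and their intersection is $P_{na}(X)$. Any sequence in $P_{na}(X)$ is $c_0$-vanishing, so $P_{na}(X)$ is sequentially compact.

Every nonempty clopen set $U\subseteq X$ is infinite. Uniform measures on larger and larger finite subsets of $U$ form a $c_0$-vanishing sequence, so there is $\lambda_U\in P_{na}(X)$ with $\lambda_U(U)=1$. Given $\mu\in P(X)$ and a finite partition $\U$ of $X$ into nonempty clopen sets, the nonatomic measure $\sum_{U\in\U}\mu(U)\lambda_U$ agrees with $\mu$ on $\U$. Hence $P_{na}(X)$ is dense. Being a proper dense subset of $P(X)$, it is not compact. As it is sequentially compact, it is not metrizable.
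\end{proof}

The last lemma of this section is a special case of a criterion of Drewnowski \cite{Drew}; see also \cite[Corollary~2.2]{BG-GP}.

\begin{lemma}\label{l:GP}
If $X$ is compact and $P(X)$ has a dense sequentially compact subspace $D$, then $C(X)$ has the Gelfand--Phillips property.
\end{lemma}

\begin{proof}
Let $B\subseteq C(X)$ be limited. Then the map $T:D\to\ell_\infty(B)$, $T(\mu)=(\mu(f))_{f\in B}$, is sequentially continuous, so $T[D]$ is norm compact. Given $\e>0$, choose a finite set $E\subseteq D$ such that $T[E]$ is an $\e$-net in $T[D]$. Since $D$ is dense, for all $f,g\in B$ we have
\[
\|f-g\|=\sup_{\mu\in D}|\mu(f-g)|\le\max_{\mu\in E}|\mu(f-g)|+2\e.
\]
The bounded set $B$ is a finite union of sets on which every $\mu\in E$ varies by at most $\e$. These sets have diameter at most $3\e$, so $B$ is totally bounded.
\end{proof}

\section{A splitting lemma}\label{s:split}

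The following lemma is the only nontrivial step of the recursion.

\begin{lemma}\label{l:split}
Let $X$ be a crowded zero-dimensional compact metrizable space, let $I\subseteq\w$ be infinite, and let $(\mu_n)_{n\in I}$ be a $c_0$-vanishing sequence in $P(X)$ converging to a measure $\mu$ with an atom $z$. Then there are an infinite set $J\subseteq I$ and a crowded closed set $Y\subseteq X\times2$ such that
\begin{enumerate}
\item[{\rm(a)}] the projection $p:Y\to X$ is simple and $p^{-1}(z)=\{z\}\times2$;
\item[{\rm(b)}] if $\lambda_n\in P(Y)$ and $Pp(\lambda_n)=\mu_n$ for $n\in J$, then $(z,0)$ and $(z,1)$ are atoms of every accumulation point of $(\lambda_n)_{n\in J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compatible metric on $X$, and put $c=\frac15\mu(\{z\})$ and $U_0=X$. Suppose that a clopen neighborhood $U_k$ of $z$ has been defined. Since $\mu(U_k)\ge5c$, we can choose $n_k\in I$, larger than all $n_j$ with $j<k$, such that
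\[
\mu_{n_k}(U_k)>4c\quad\mbox{and}\quad\|\mu_{n_k}\|_\infty<c.
\]
Using Lemma~\ref{l:partition}, partition $U_k$ into finitely many clopen pieces of $\mu_{n_k}$-measure less than $c$ and diameter less than $2^{-k}$. Let $U_{k+1}$ be the piece containing $z$. The other pieces have total measure greater than $3c$. Collect them one by one until their measure first reaches $c$; at that moment it is less than $2c$. This divides $U_k\setminus U_{k+1}$ into two clopen sets $V_{k,0}$ and $V_{k,1}$ with
\begin{equation}\label{eq:mass}
\mu_{n_k}(V_{k,i})\ge c\quad\mbox{for }i\in2.
\end{equation}

The sets $U_k$ form a decreasing neighborhood base at $z$, and the nonempty clopen sets $V_{k,i}\subseteq U_k$ partition $X\setminus\{z\}$. Hence the sets $A_i=\{z\}\cup\bigcup_kV_{k,i}$, $i\in2$, are closed and crowded, cover $X$, and meet only in $z$. Put
\[
Y=(A_0\times\{0\})\cup(A_1\times\{1\})\quad\mbox{and}\quad J=\{n_k:k\in\w\}.
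\]
The space $Y$ is crowded, so its finite subsets are nowhere dense and (a) holds.

To check (b), let $\lambda$ be an accumulation point of $(\lambda_n)_{n\in J}$, and let $W$ be a clopen neighborhood of $(z,i)$ in $Y$. For all large $k$ the set $W$ contains $V_{k,i}\times\{i\}=p^{-1}[V_{k,i}]$, so $\lambda_{n_k}(W)\ge c$ by \eqref{eq:mass}. Therefore $\lambda(W)\ge c$. By regularity, $\lambda(\{(z,i)\})\ge c$.
\end{proof}

\section{A consequence of $\diamondsuit$}\label{s:diamond}

The principle $\diamondsuit$ provides sets $D_\alpha\subseteq\alpha$, $\alpha<\w_1$, such that every $D\subseteq\w_1$ satisfies $D\cap\alpha=D_\alpha$ for stationarily many $\alpha$. It is known that $\diamondsuit$ also predicts sequences of measures, see \cite[Corollary~5.3]{BG} and \cite{SZ}. We include the routine coding by rational cuts; a similar one appears in \cite{KK}.

\begin{lemma}\label{l:diamond}
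Assume $\diamondsuit$. There are sequences $(\mu^\alpha_n)_{n\in\w}$ in $P(2^\alpha)$, $\w\le\alpha<\w_1$, such that for every sequence $(\mu_n)_{n\in\w}$ in $P(2^{\w_1})$ there are arbitrarily large $\alpha<\w_1$ with $\mu^\alpha_n=\mu_n\res\alpha$ for all $n\in\w$.
\end{lemma}

\begin{proof}
For $\alpha\le\w_1$, let $T_\alpha$ consist of the triples $(n,s,q)$, where $n\in\w$, $q\in\mathbb Q$, and $s$ is a function from a finite subset of $\alpha$ to $2$. A sequence $(\nu_n)_{n\in\w}$ in $P(2^\alpha)$ is determined by its {\em code}
\[
\big\{(n,s,q)\in T_\alpha:\nu_n(\{x\in2^\alpha:s\subseteq x\})>q\big\}.
\]
Fix a bijection $e:\w_1\to T_{\w_1}$. The countable sets $T_\alpha$, $\alpha<\w_1$, form a continuous increasing chain with union $T_{\w_1}$, so $e[\alpha]=T_\alpha$ on a closed unbounded set of ordinals $\alpha$. Let $(\mu^\alpha_n)_{n\in\w}$ be the sequence in $P(2^\alpha)$ with code $e[D_\alpha]$ if there is one, and any sequence in $P(2^\alpha)$ otherwise.

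If a sequence $(\mu_n)$ in $P(2^{\w_1})$ has code $C$, then $(\mu_n\res\alpha)$ has code $C\cap T_\alpha$. Stationarily many $\alpha$ satisfy both $e[\alpha]=T_\alpha$ and $D_\alpha=e^{-1}[C]\cap\alpha$, and for them $C\cap T_\alpha=e[D_\alpha]$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Fix the sequences $(\mu^\alpha_n)_{n\in\w}$ of Lemma~\ref{l:diamond}. We define by recursion crowded closed sets $X_\alpha\subseteq2^\alpha$ for $\w\le\alpha\le\w_1$, and infinite sets $I_\alpha\subseteq\w$ for $\w\le\alpha<\w_1$, so that $X_\alpha$ projects onto $X_\beta$ and $I_\alpha\subseteq^*I_\beta$ whenever $\w\le\beta<\alpha$.

Start with $X_\w=2^\w$. For a limit ordinal $\alpha>\w$, take the inverse limit
\[
X_\alpha=\{x\in2^\alpha:x\res\beta\in X_\beta\mbox{ for all }\beta\in[\w,\alpha)\}.
\]
By compactness it projects onto each earlier $X_\beta$. It is crowded because each of its nonempty open sets contains the preimage of a nonempty open, hence infinite, subset of some earlier $X_\beta$.

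Now let $\w\le\alpha<\w_1$, and suppose that $X_\alpha$ and the sets $I_\beta$, $\w\le\beta<\alpha$, are given. These sets form a countable $\subseteq^*$-chain, so there is an infinite $I\subseteq\w$ with $I\subseteq^*I_\beta$ for all such $\beta$. Since $P(2^\alpha)$ is compact and metrizable, we can shrink $I$ so that $(\mu^\alpha_n)_{n\in I}$ converges to a measure $\nu_\alpha$.
\smallskip

\noindent{\em Case 1: $(\mu^\alpha_n)_{n\in\w}$ is a $c_0$-vanishing sequence in $P(X_\alpha)$, and $\nu_\alpha$ has an atom.} Choose an atom $z_\alpha$ of $\nu_\alpha\in P(X_\alpha)$ and apply Lemma~\ref{l:split} to $X_\alpha$, $(\mu^\alpha_n)_{n\in I}$ and $z_\alpha$. Put $I_\alpha=J$ and $X_{\alpha+1}=Y\subseteq X_\alpha\times2\subseteq2^{\alpha+1}$.
\smallskip

\noindent{\em Case 2: otherwise.} Put $I_\alpha=I$ and $X_{\alpha+1}=X_\alpha\times\{0\}$.
\smallskip

In both cases $(\mu^\alpha_n)_{n\in I_\alpha}$ converges to $\nu_\alpha$, and the projection $X_{\alpha+1}\to X_\alpha$ is simple. This ends the recursion. The compact space $K=X_{\w_1}$ is nonempty, zero-dimensional and crowded, and the spectrum $(X_\alpha)_{\w\le\alpha<\w_1}$ shows that it is simple.

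\begin{claim}\label{cl:main}
For every $c_0$-vanishing sequence $(\mu_n)_{n\in\w}$ in $P(K)$ there is $\alpha$ such that $(\mu_n)_{n\in I_\alpha}$ converges to a nonatomic measure. In particular, $K$ is diffusive.
\end{claim}

\begin{proof}
Let $L_\alpha\subseteq P(K)$ be the set of accumulation points of $(\mu_n)_{n\in I_\alpha}$. These sets are nonempty and compact, and they decrease as $\alpha$ grows. So some measure $\mu$ belongs to all of them. By Lemma~\ref{l:diamond}, we can choose $\alpha\in[\w,\w_1)$ with $\mu^\alpha_n=\mu_n\res\alpha$ for all $n$, and so large that the conclusions of Lemma~\ref{l:stable} hold for $\mu$ and for every $\mu_n$. By part (a) of that lemma, $(\mu^\alpha_n)_{n\in\w}$ is a $c_0$-vanishing sequence in $P(X_\alpha)$.

Suppose that $\nu_\alpha$ has an atom. Then Case 1 occurred at stage $\alpha$. The measures $\mu_n\res(\alpha+1)\in P(X_{\alpha+1})$, $n\in I_\alpha$, project to the measures $\mu^\alpha_n$ and accumulate at $\mu\res(\alpha+1)$. By Lemma~\ref{l:split}(b), both sets
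\[
\{x\in2^{\w_1}:x\res\alpha=z_\alpha,\ x(\alpha)=i\},\quad i\in2,
\]
have positive $\mu$-measure. This contradicts Lemma~\ref{l:stable}(b).

Thus $\nu_\alpha$ is nonatomic. By continuity, every $\lambda\in L_\alpha$ satisfies $\lambda\res\alpha=\nu_\alpha$. Hence $\mu$ is nonatomic, and $L_\alpha=\{\mu\}$ by Lemma~\ref{l:unique}. Therefore $(\mu_n)_{n\in I_\alpha}$ converges to $\mu$.
\end{proof}

\begin{claim}\label{cl:first}
Every $\mu\in P_{na}(K)$ has a countable neighborhood base in $P(K)$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:stable}(a), the measure $\mu\res\alpha$ is nonatomic for some $\alpha\in[\w,\w_1)$. By Lemma~\ref{l:unique}, $\{\mu\}$ is a fiber of the continuous map $\lambda\mapsto\lambda\res\alpha$ from $P(K)$ to the metrizable space $P(X_\alpha)$. So $\mu$ is a $G_\delta$-point of a compact space, and such a point has a countable neighborhood base.
\end{proof}

It remains to collect the conclusions. Claim~\ref{cl:main} gives (i). Then $K$ is Efimov by Lemma~\ref{l:Efimov}, and (ii) holds by Lemma~\ref{l:norm}. Claim~\ref{cl:first} and Lemma~\ref{l:Pna} give (iii), since a $G_\delta$-subset of a compact space is \v Cech-complete. Given a sequence of nonempty open subsets of $P(K)$, by (iii) we can pick a nonatomic measure in each of them, and the resulting sequence has a convergent subsequence. On the other hand, the Dirac measures form a closed copy of the Efimov space $K$ in $P(K)$, so $P(K)$ is not sequentially compact. This proves (iv). Finally, (v) follows from (iii) and Lemma~\ref{l:GP}.\qed

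\end{document}
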